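\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cut}{\textsf{cut}}
\newcommand{\GK}{\Gamma_{\textup{GK}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\textup{C}}
\newcommand{\N}{\textup{N}}
\newcommand{\F}{\textup{F}}
\newcommand{\Op}{\textup{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\Un}[1]{(\ZZ/#1\ZZ)^{\times}}
\newcommand{\e}[2]{#1{-}#2}

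\title{Gruenberg-Kegel graphs of solvable cut groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"achle, Kiefer, Maheshwary and del R\'{\i}o determined the Gruenberg-Kegel
graphs with at most three vertices of finite solvable \cut{} groups, and
reduced the remaining ones to a list of seven. We give a short proof of these
theorems and of their counterpart for rational groups. Apart from the known
bounds on the prime spectrum, it uses only textbook group theory. The
graph-by-graph analysis is replaced by two statements about edges, each proved
for the primes $5$ and $7$ simultaneously. No classification of Frobenius or
$2$-Frobenius groups, no bound on the Fitting length and no computer
calculation is needed.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. The \emph{Gruenberg-Kegel graph}, or
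\emph{GK-graph}, $\GK(G)$ of a group $G$ has the prime divisors of $|G|$ as
vertices, and has an edge $\e pq$ between distinct primes when some element of
$G$ has order $pq$.

A group $G$ is \emph{rational} if, for each $g\in G$, all generators of
$\GEN g$ are conjugate to $g$. It is \cut{} if each of them is conjugate to
$g$ or to $g^{-1}$. The name, from \cite{BMP}, refers to the equivalent
condition that the central units of $\ZZ G$ are trivial \cite{RS}; in
\cite{CD} these groups are called inverse semi-rational. Only $2$, $3$, $5$
and $7$ can divide the order of a solvable \cut{} group \cite{Bac}, so the
problem of describing the GK-graphs of these groups is a problem about edges.
Our purpose is to give a short proof of the following results of B\"achle,
Kiefer, Maheshwary and del R\'{\i}o \cite{BKMdR}. We keep their labels for the
statements and for the graphs.

\begin{maintheorem}\label{TA}
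The GK-graphs with at most three vertices of non-trivial solvable \cut{}
groups are exactly the graphs \textup{(a)--(o)} of Table~\ref{Three}.
\end{maintheorem}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
 & Vertices & Edges & Group & & Vertices & Edges & Group\\\hline
(a) & $2$ & none & $C_2$ &
(h) & $2,3,5$ & $\e23$ & $U$\\
(b) & $3$ & none & $C_3$ &
(i) & $2,3,5$ & $\e23,\ \e25$ & $U\times C_2$\\
(c) & $2,3$ & none & $S_3$ &
(j) & $2,3,5$ & $\e23,\ \e35$ & $R\times C_3$\\
(d) & $2,3$ & $\e23$ & $S_3\times C_2$ &
(k) & $2,3,5$ & $\e23,\ \e25,\ \e35$ & $R\times S_3$\\
(e) & $2,5$ & none & $R$ &
(l) & $2,3,7$ & $\e23$ & $F_{42}$\\
(f) & $2,5$ & $\e25$ & $R\times C_2$ &
(m) & $2,3,7$ & $\e23,\ \e27$ & $F_{42}\times C_2$\\
(g) & $3,7$ & none & $F_{21}$ &
(n) & $2,3,7$ & $\e23,\ \e37$ & $F_{42}\times C_3$\\
 & & & &
(o) & $2,3,7$ & $\e23,\ \e27,\ \e37$ & $F_{21}\times S_3$\\\hline
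\end{tabular}
\medskip
\caption{At most three vertices. The groups are defined in
Section~\ref{Solvable}.}\label{Three}
\end{table}

\begin{maincorollary}
The GK-graphs with three vertices of solvable \cut{} groups are the graphs on
$\{2,3,5\}$ or $\{2,3,7\}$ that contain the edge $\e23$.
\end{maincorollary}

\begin{maintheorem}\label{TC}
If the GK-graph of a solvable \cut{} group has more than three vertices, then
it is one of the graphs \textup{(p)--(v)} of Table~\ref{Four}. The graphs
\textup{(p)}, \textup{(q)} and \textup{(r)} do occur.
\end{maintheorem}

\begin{table}[ht]
\begin{tabular}{|c|c|c||c|c|}
\hline
 & Further edges & Group & & Further edges\\\hline
(p) & $\e57$ & $R\times F_{21}$ & (s) & $\e37$\\
(q) & $\e25,\ \e57$ & $R\times F_{21}\times C_2$ & (t) & $\e25$\\
(r) & $\e25,\ \e37,\ \e57$ & $R\times F_{21}\times S_3$ & (u) & $\e37,\ \e57$\\
 & & & (v) & $\e25,\ \e37$\\\hline
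\end{tabular}
\medskip
\caption{Four vertices. Each graph has the vertices $2,3,5,7$, the edges
$\e23$, $\e27$, $\e35$, and the further edges shown.}\label{Four}
\end{table}

\begin{maintheorem}\label{TD}
The GK-graph of a non-trivial solvable rational group is among \textup{(a)},
\textup{(c)--(f)}, \textup{(i)} and \textup{(k)}. The six of these other than
\textup{(i)} do occur.
\end{maintheorem}

The proofs in \cite{BKMdR} rest on the Gruenberg-Kegel theorem on disconnected
graphs, the classification of Frobenius \cut{} groups and the structure of
$2$-Frobenius groups. The connected graphs are then excluded one at a time.
This uses Thompson's theorem on Frobenius kernels and, for the path
$5{-}3{-}2{-}7$, Lucido's bound on the Fitting length and a \textsf{GAP}
computation. Crispi, Deb\'on, Pacifici, del R\'{\i}o and Vergani \cite{CDPRV}
and Jindal and Maheshwary \cite{JM} have since studied wider classes of
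groups, again starting from the Frobenius and $2$-Frobenius groups in the
class. Deb\'on, Garc\'{\i}a-Lucas and del R\'{\i}o have shown that (i) does
not occur for solvable rational groups \cite{DGR1} and that (s) and (t) do not
occur for solvable \cut{} groups \cite{DGR2}. Both papers use the theorems
above. We do not reprove these refinements, nor do we treat the parts of
\cite{BKMdR} on special subclasses and on units of group rings.

Our proof pairs the prime $5$ with $5^*=2$ and the prime $7$ with $7^*=3$. For
a solvable \cut{} group we show the following.
\begin{itemize}
\item If $q\in\{5,7\}$ is a vertex, then $q^*$ is adjacent to every vertex
outside $\{q,q^*\}$ (Proposition~\ref{Star}).
\item If $5$ and $7$ are both vertices, then one of $\e25$, $\e37$, $\e57$ is
an edge (Proposition~\ref{Path}).
\end{itemize}
The two tables can be read off from these statements, together with a one-line
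remark on elements of order $21$. Both are proved in a smallest quotient whose
order is divisible by two given non-adjacent primes. Since the other vertices
and edges need not survive in this quotient, no prior knowledge of smaller
graphs is required. The first statement then follows from the fixed vectors of
a Frobenius complement, and the second from counting eigenspaces over a field
with $49$ or $125$ elements. The lemmas we use are elementary and in essence
known; we prove all of them and indicate their sources.

Section~\ref{Prelim} contains preliminaries and the examples.
Theorems~\ref{TA} and~\ref{TD} are proved in Section~\ref{SecThree}, and
Theorem~\ref{TC} in Section~\ref{SecFour}.

\section{Notation and preliminaries}\label{Prelim}

\subsection{Basic notation}
We write $\pi(G)$ for the set of prime divisors of $|G|$, $G_p$ for a Sylow
$p$-subgroup, $\Op_p(G)$ for the largest normal $p$-subgroup and $\F(G)$ for
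the Fitting subgroup. Recall that a solvable group has Hall subgroups for
every set of primes and satisfies $\C_G(\F(G))\leqslant\F(G)$
\cite[9.1.7 and 5.4.4]{Rob}. The GK-graph of a subgroup or a quotient of $G$
is a subgraph of $\GK(G)$. Modules are finite right modules.

\subsection{Frobenius groups}
By a theorem of Burnside, the Sylow subgroups of a Frobenius complement are
cyclic or generalized quaternion \cite[10.5.6]{Rob}. We also need the
following classical fact (cf.\ \cite[Lemma~0.34]{MW}), which is applied to
GK-graphs in \cite{CDPRV,DGR2} as well.

\begin{lemma}\label{Fixed}
Let $X=A\rtimes Y$ be a Frobenius group with kernel $A$, and let $V$ be a
faithful $\FF_pX$-module with $p\nmid|A|$. Then $Y$ fixes a non-zero vector.
\end{lemma}

\begin{proof}
Let $\widehat S\in\FF_pX$ denote the sum of the elements of a subgroup $S$.
Since $A$ and the conjugates of $Y$ form a partition of $X$, we have
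$\widehat X+|A|=\widehat A+\sum_{a\in A}\widehat{Y^a}$. If $Y$ fixes no
non-zero vector, then $\widehat X$ and all $\widehat{Y^a}$ annihilate $V$. So
$|A|v=v\widehat A$ is fixed by $A$ for every $v\in V$, contrary to
faithfulness.
\end{proof}

\subsection{Rational groups and \cut{} groups}
For $g\in G$ of order $n$, put
\[
B_G(g)=\{k\in\Un n : g^k \text{ is conjugate to } g\}
\simeq \N_G(\GEN g)/\C_G(g).
\]
Thus $G$ is rational if $B_G(g)=\Un n$ for all $g$, and \cut{} if
$\pm B_G(g)=\Un n$ for all $g$. In the latter case $B_G(g)$ has index at most
$2$, so it contains all squares. It is immediate from the definitions that
both properties pass to quotients, and that both are preserved by taking the
direct product with a rational group.

For $q\in\{5,7\}$, let $m_q$ be the multiplicative order of $2$ modulo $q$,
and let $q^*$ be the prime dividing $m_q$:
\[
m_5=4,\quad 5^*=2,\qquad\qquad m_7=3,\quad 7^*=3.
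\]
The next lemma collects observations from \cite[Sections~2 and~3]{BKMdR}; see
also \cite{CDPRV}.

\begin{lemma}\label{Local}
Let $G$ be a \cut{} group and let $q\in\{5,7\}\cap\pi(G)$.
\begin{enumerate}
\item If $x\in G$ has order $q$, then $x^y=x^2$ for some $q^*$-element $y$. In
particular $q^*\in\pi(G)$.
\item A vertex $\ell\notin\{q,q^*\}$ that is adjacent to $q$ is also adjacent
to $q^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $B_G(x)$ contains $2$ or $-2$, and $2$ is a power of $-2$ modulo
$q$. So $x^y=x^2$ for some $y$. As $m_q$ is a power of $q^*$, we may replace
$y$ by its $q^*$-part.

(2) Let $a$ and $x$ be commuting elements of orders $\ell$ and $q$. Since
$B_G(ax)$ contains all squares, some $h$ satisfies $a^h=a$ and $x^h=x^4$. The
order of $4$ modulo $q$ is $q^*$, so $q^*$ divides $|\C_G(a)|$.
\end{proof}

\subsection{Solvable \cut{} groups}\label{Solvable}
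As in \cite{BKMdR}, we start from the following bounds on the set of vertices.
They are the only results we use that are not textbook material.

\begin{theorem}[{B\"achle \cite[Theorem~1.2]{Bac}, Gow \cite{Gow}}]
\label{Spectrum}
Let $G$ be solvable. If $G$ is \cut{}, then $\pi(G)\subseteq\{2,3,5,7\}$. If
$G$ is rational, then $\pi(G)\subseteq\{2,3,5\}$.
\end{theorem}

We turn to the examples, which are those of \cite{BKMdR} up to small changes;
the group $U$ appears in \cite{Bac}. Let $F_{21}=C_7\rtimes C_3$ and
$F_{42}=C_7\rtimes C_6$ be the Frobenius groups with kernel $C_7$ of these
orders. Let $T\simeq\SL(2,3)$ be the preimage in $\SL(2,5)$ of a subgroup
$A_4$ of $\PSL(2,5)\simeq A_5$, let $Q\simeq Q_8$ be its Sylow $2$-subgroup,
and put
\[
R=\FF_5^2\rtimes Q,\qquad U=\FF_5^2\rtimes T.
\]

\begin{proposition}\label{Examples}
Each group in Tables~\ref{Three} and~\ref{Four} is a solvable \cut{} group
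with the stated graph. Those in \textup{(a)}, \textup{(c)--(f)} and
\textup{(k)} are rational.
\end{proposition}

\begin{proof}
An element of $\SL(2,5)$ with eigenvalue $1$ is unipotent, so $R$ and $U$ are
Frobenius groups. Each of the three subgroups of order $4$ of $Q$ has a
generator with eigenvalues $2$ and $-2$. It therefore stabilizes two lines and
is transitive on the non-zero vectors of each. No line is stabilized by two of
these subgroups, as $Q$ does not embed in $\FF_5^\times$. This accounts for
all six lines, so $B_R(g)=B_U(g)=\Un5$ for every $g$ of order $5$. Since $Q$
is rational, so is $R$. The groups $C_2$ and $S_3$ are rational too.

The \cut{} condition is automatic for elements of order dividing $4$ or $6$.
Hence $C_3$ and $U$ are \cut{}. So are $F_{21}$, $F_{42}$ and
$F_{42}\times C_3$: in these groups $B_G(g)$ contains $2$ if $g$ has order
$7$, and contains every unit $k\equiv1\bmod 3$ if $g$ has order $21$. The
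other groups are obtained from those already listed by taking direct products
with rational groups. Solvability is clear, and the graphs are read off from
the element orders.
\end{proof}

\section{GK-graphs with at most three vertices}\label{SecThree}

Given an $\FF_pH$-module $V$, we call a prime $t$ \emph{free} on $V$ if no
element of order $t$ in $H$ fixes a non-zero vector. The first lemma turns a
missing edge into a module. It is a two-prime variant of the reduction in
\cite[Lemma~3.3]{BKMdR}, and part (3) is a form of the eigenvector property
studied in \cite{FS,Heg}.

\begin{lemma}\label{Module}
Let $G$ be a solvable \cut{} group. Any two distinct non-adjacent vertices of
$\GK(G)$ can be named $p$ and $q$ in such a way that some quotient $H$ of $G$
has a faithful $\FF_pH$-module $V\ne0$ with the following properties.
\begin{enumerate}
\item $q\in\pi(H)$ and $p\notin\pi(H)$.
\item Every prime $t\neq p$ that is not adjacent to $p$ in $\GK(G)$ is free on
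$V$.
\item If $p\in\{5,7\}$, then for each $v\in V$ there is a $p^*$-element
$h\in H$ with $vh=2v$. In particular $m_p$ divides $|H|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $G$ by a smallest quotient whose order is divisible by both primes,
and let $V$ be a minimal normal subgroup. One of the two primes, which we name
$p$, does not divide $|G/V|$. So $V$ is an elementary abelian Sylow
$p$-subgroup. Put $H=G/\C_G(V)$, a $p'$-group. If $t\ne p$ is not adjacent to
$p$, then no non-trivial $t$-element of $G$ centralizes a non-trivial element
of $V$. This gives (2) and, for $t=q$, completes (1). Part (3) is
Lemma~\ref{Local}(1) in additive notation.
\end{proof}

Part (1) of the next lemma is essentially \cite[Lemma~3.5]{BKMdR}. Part (2)
goes back to Higman's analysis of groups whose elements have prime power order
\cite{Hig}.

\begin{lemma}\label{Sylow}
Let $H$ be a solvable \cut{} $p'$-group, let $V$ be a faithful
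$\FF_pH$-module, and let $t\in\pi(H)$ be free on $V$.
\begin{enumerate}
\item $H_t$ is isomorphic to $C_t$, $C_4$ or $Q_8$.
\item If a prime $u\ne t$ is not adjacent to $t$ in $\GK(H)$, then $|H_u|$
divides $t-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $V\rtimes H_t$ is a Frobenius group, $H_t$ is cyclic or generalized
quaternion. Let $g\in H_t$ have maximal order $t^n$. Every element of $H_t$
centralizes or inverts $g$, so the Sylow $t$-subgroup of $B_H(g)$ lies in
$\{\pm1\}$. The same is then true for $\pm B_H(g)=\Un{t^n}$. Hence
$t^{n-1}\leqslant2$, that is, $g$ has order $t$ or $4$.

(2) Let $L$ be a Hall $\{t,u\}$-subgroup of $H$ and $A$ a minimal normal
subgroup of $L$. If $A$ were a $u$-group, then $A\rtimes\GEN y$ would be a
Frobenius group for $y\in L$ of order $t$, and $y$ would fix a non-zero vector
by Lemma~\ref{Fixed}. So $A$ is an elementary abelian $t$-group, and $|A|=t$
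by (1). A Sylow $u$-subgroup of $L$ meets $\C_L(A)$ trivially, so it embeds in
$\Aut(A)$, which has order $t-1$.
\end{proof}

\begin{proposition}\label{Star}
Let $G$ be a solvable \cut{} group and let $q\in\{5,7\}\cap\pi(G)$. Then $q^*$
is adjacent in $\GK(G)$ to every vertex $\ell\notin\{q,q^*\}$.
\end{proposition}

\begin{proof}
Suppose that $\ell$ is not adjacent to $q^*$. By Lemma~\ref{Local}(2) it is
not adjacent to $q$ either. Apply Lemma~\ref{Module} to the vertices $\ell$
and $q$, obtaining $H$ and $V$.

Suppose that $V$ has characteristic $q$. Then $\ell\in\pi(H)$ is free on $V$.
Now $m_q$ divides $|H_{q^*}|$ by Lemma~\ref{Module}(3), and $|H_{q^*}|$
divides $\ell-1$ by Lemma~\ref{Sylow}(2). But $q$ is the only one of $2,3,5,7$
that is congruent to $1$ modulo $m_q$, so this contradicts
Theorem~\ref{Spectrum}.

So $V$ has characteristic $\ell$. Then $q\in\pi(H)$, and $q^*$ is free on $V$.
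By Lemma~\ref{Local}(1), $H$ has an element $x$ of order $q$ and a
$q^*$-element $y$ with $x^y=x^2$. By Lemma~\ref{Sylow}(1) the order of $y$ is
exactly $m_q$, so $\GEN x\rtimes\GEN y$ is a Frobenius group. By
Lemma~\ref{Fixed}, $y$ fixes a non-zero vector, although $q^*$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
The graphs (a)--(o) occur by Proposition~\ref{Examples}. Let $G\neq1$ be a
solvable \cut{} group with $|\pi(G)|\leqslant3$. By Theorem~\ref{Spectrum} and
Lemma~\ref{Local}(1), $\pi(G)$ is one of
\[
\{2\},\quad\{3\},\quad\{2,3\},\quad\{2,5\},\quad\{3,7\},\quad
\{2,3,5\},\quad\{2,3,7\}.
\]
If $\pi(G)=\{3,7\}$ there is no edge, since $|B_G(g)|$ would be $6$ or $12$
for an element $g$ of order $21$. If $|\pi(G)|=3$, then $\e23$ is an edge by
Proposition~\ref{Star}. The graphs that remain are (a)--(o).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}]
Let $G\ne1$ be solvable and rational. Its order is even, as every element is
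conjugate to its inverse. By Theorems~\ref{Spectrum} and~\ref{TA} and
Proposition~\ref{Examples}, we only have to show that $\e25$ is an edge when
$\pi(G)=\{2,3,5\}$. Suppose it is not. If $a$ and $x$ were commuting elements
of orders $3$ and $5$, then an element conjugating $ax$ to $a^{-1}x$ would
have even order and centralize $x$. So $3$ and $5$ are not adjacent, and
Lemma~\ref{Module} applied to them gives a rational group $H$ and a module $V$.

If $V$ has characteristic $3$, then $5$ is free and $|H|$ divides $20$ by
Lemma~\ref{Sylow}. By Lemma~\ref{Local}(1), $H\simeq C_5\rtimes C_4$. This
group maps onto $C_4$, which is not rational.

If $V$ has characteristic $5$, then $2$ and $3$ are free and $12$ divides
$|H|$. So $H_3=\GEN a$ has order $3$, and $H_2$ is $C_4$ or $Q_8$. An
involution acts as $-1$ on $V$ and is therefore central. Since $a$ is also
conjugate to $a^{-1}$, the order of $\N_H(\GEN a)$ is divisible by $12$. Its
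index is thus at most $2$, and $\GEN a$ is normal by Sylow's theorem. Now
$H_2\simeq H/\GEN a$ is rational, so it is $Q_8$. Then $\C_H(a)$ is a cyclic
group $\GEN g$ of order $12$ and index $2$, and
$|B_H(g)|\leqslant2<|\Un{12}|$, a contradiction.
\end{proof}

\section{GK-graphs with four vertices}\label{SecFour}

When all four primes are present, Proposition~\ref{Star} supplies the path
$5{-}3{-}2{-}7$. It remains to find one more edge. Covering a module by
eigenspaces, as we do below, is a familiar way to exploit the eigenvector
property (cf.\ \cite{FS}). What makes the count succeed here is that the
eigenspaces are subspaces over a field larger than $\FF_p$.

\begin{proposition}\label{Path}
If $G$ is a solvable \cut{} group of order divisible by $35$, then at least
one of $\e25$, $\e37$ and $\e57$ is an edge of $\GK(G)$.
\end{proposition}

\begin{proof}
Suppose not. Apply Lemma~\ref{Module} to $\{p,q\}=\{5,7\}$, obtaining $H$ and
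$V$. Then $\pi(H)=\{2,3,q\}=\{p^*,q^*,q\}$. By assumption $p^*$ and $q$ are
free on $V$, and $q^*$ is not adjacent to $q$. Choose $x\in H$ of order $q$
and a $q^*$-element $y\in H$ with $x^y=x^2$. By Lemma~\ref{Sylow}, $\GEN x$ is
a Sylow $q$-subgroup, $\GEN y$ is a Sylow $q^*$-subgroup of order $m_q$, and
$H_{p^*}$ is $C_3$, $C_4$ or $Q_8$. In particular
\begin{equation}\label{Order}
|H|=60\ \text{ if }(p,q)=(7,5),\qquad
|H|\leqslant168\ \text{ if }(p,q)=(5,7).
\end{equation}
No subgroup of $C_3$ or $Q_8$ has an automorphism of order $q$. So $x$
centralizes $\Op_2(H)$ and $\Op_3(H)$, as well as $\Op_q(H)\leqslant\GEN x$.
Hence $x\in\C_H(\F(H))\leqslant\F(H)$, and $\GEN x=\Op_q(H)$ is normal in $H$.

We claim that some element of $H$ acts on $V$ as the scalar $2$. Let
\[
M=\{h\in H: x^h=x^{\pm1}\},\qquad E=\FF_p[x+x^{-1}]\subseteq\End(V).
\]
Since $x$ fixes no non-zero vector, $1+x+\dots+x^{q-1}=0$ in $\End(V)$. The
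polynomial $1+X+\dots+X^{q-1}$ is irreducible over $\FF_p$, because $p$ is a
primitive root modulo $q$. So $\FF_p[x]$ is a field with $p^{q-1}$ elements,
and it has degree at most $2$ over its subfield $E$. Thus $|E|\geqslant49$ if
$p=7$, and $|E|\geqslant125$ if $p=5$. The subgroup $M$ is proper, as
$y\notin M$, so \eqref{Order} gives
\[
|M|\leqslant|H|/2<|E|.
\]
Each $h\in M$ commutes with $x+x^{-1}$, so $V_h=\{v\in V:vh=2v\}$ is an
$E$-subspace of $V$. The Sylow $p^*$-subgroup of $\Un q$ lies in $\{\pm1\}$,
so $M$ contains all $p^*$-elements of $H$. By Lemma~\ref{Module}(3), the
subspaces $V_h$ with $h\in M$ therefore cover $V$. If all of them were proper,
we would have $|V|\leqslant|M|\,|V|/|E|<|V|$. So $V_z=V$ for some $z\in M$, as
claimed.

Since $V$ is faithful, $z$ is central of order $m_p$, and $yz$ has order
$m_qm_p=12$. Let $k\in B_H(yz)$, say $(yz)^h=(yz)^k$. Then $z=z^h=z^k$ and
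$y^h=y^k$. The first equation gives $k\equiv1\bmod m_p$. As $\Aut(\GEN x)$ is
abelian, $y^h$ and $y$ induce the same automorphism of $\GEN x$, so the second
gives $k\equiv1\bmod m_q$. Thus $B_H(yz)$ is trivial and has index $4$ in
$\Un{12}$. This is impossible, because $H$ is \cut{}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
By Theorem~\ref{Spectrum} the vertices are $2,3,5,7$. Proposition~\ref{Star}
gives the edges $\e23$, $\e27$ and $\e35$. By Proposition~\ref{Path}, the
other edges form one of the seven non-empty subsets of
$\{\e25,\ \e37,\ \e57\}$. These give the graphs (p)--(v), and (p), (q) and (r)
occur by Proposition~\ref{Examples}.
\end{proof}

\end{document}
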